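\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[in]{fullpage}
\usepackage{amsmath,amsthm,amssymb,amscd}

\newcommand{\op}{\mathcal}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\FT}{\mathsf{FT}}
\newcommand{\gr}{\mathfrak{gr}^W}
\newcommand{\nrt}{\mathrm{nrt}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\stir}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Pf}{Pf}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Massey products of every order in the minimal model for $H_\ast(\overline{\op{M}})$}
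\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ward constructed the first higher operations in the minimal model of the modular operad $H_\ast(\Mb_{g,n})$. They have two edges and type $(1,4)$. We extend them to an explicit family of operations with $g+1$ edges in every genus $g\geq 1$, and we prove that no minimal model has a bound on the number of edges. When the genus zero part is strict, operations with any given number of edges are needed already in genus one.
\end{abstract}
\maketitle

\section{Introduction}

Let $\op{P}=H_\ast(\Mb)$ be the modular operad formed by the rational homology of the moduli spaces of stable pointed curves. Its Feynman transform $\FT(\op{P})$ computes a shift $\mathfrak{p}H_\ast(\M)$ of the homology of the open moduli spaces \cite{GK}. By homotopy transfer, $\mathfrak{p}H_\ast(\M)$ has a weak $\mathfrak{K}$-modular operad structure which receives an $\infty$-quasi-isomorphism
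\[
\FT(\op{P})\stackrel{\sim}{\rightsquigarrow}\mathfrak{p}H_\ast(\M).
\]
We call any such structure a \emph{model}. Its weak Feynman transform is the minimal model of $\op{P}$; see \cite[Theorems 1.3 and 1.4]{W2}. A model has an operation
\[
\mu_\gamma\colon \bigotimes_{v}H_\ast(\M_{g(v),|v|})\to H_{\ast+2k-1}(\M_{g,n})
\]
for each stable graph $\gamma$ of type $(g,n)$ with $k\geq 1$ edges. We call $k$ the \emph{order} of the operation, and write $\mu_\gamma(\pt)$ for its value on the classes of points. A model is \emph{strict in genus zero} if its genus zero operations of order $\geq 2$ vanish. This holds for the structures in \cite{W2} and for every model which respects weights.

Alm and Petersen showed that operations of order $\geq2$ cannot be avoided \cite[Proposition 1.11]{AP}. Ward then computed the first of them. There are nine graphs of type $(1,4)$ with two edges, up to relabeling of legs. In the notation of \cite{Ge2}, $\delta_{a,b}$ for $a\geq 2$ is the tree whose edges cut off rational tails with $a$ and $b$ legs, $\delta_{0,a}$ has a loop and a rational tail with $a$ legs, and $\delta_\alpha,\delta_\beta$ have two parallel edges, with the legs distributed as $1+3$ and $2+2$.

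\begin{theorem}\label{ward}\cite[Theorem 1.5]{W2}
Let $\mathsf{e},\mathsf{w}\in\Q$ with $\mathsf{e}\neq0$. There is a $(1,4)$-truncated model whose operations of order $\geq 2$ are $\mu_\gamma(\pt)=c_\gamma\,\omega$, where $\omega$ spans $\gr_4H_3(\M_{1,4})$ and
\[
\begin{array}{c|c|c|c|c|c|c|c|c|c}
\gamma&\delta_{2,2}&\delta_{2,3}&\delta_{3,4}&\delta_{2,4}&\delta_{0,4}&\delta_{0,3}&\delta_{0,2}&\delta_\alpha&\delta_\beta\\ \hline
c_\gamma&12\mathsf{e}&-4\mathsf{e}&6\mathsf{e}&-2\mathsf{e}&\mathsf{e}+6\mathsf{w}&\mathsf{e}+3\mathsf{w}&\mathsf{w}&-3\mathsf{w}&-2\mathsf{e}-4\mathsf{w}
\end{array}
\]
\end{theorem}

To our knowledge, no operation of order $\geq 3$ has been shown to be necessary. In genus one, Petersen proved that the WDVV relation and Getzler's relation generate all relations between strata \cite{Pe}, so one might expect order two to suffice there. Our first result shows that every order is needed.

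A \emph{$k$-gon} is a stable graph consisting of one circuit of $k$ genus zero vertices, together with legs. In a model which is strict in genus zero, edge contraction makes the polygons labeled by $H_\ast(\M_{0,\bullet})$ into a chain complex. A \emph{polygon Massey product of order $k$} is the value of $\mu$ on a cycle made of $k$-gons. Let $E_k(n)$ be the span of those products of order $\leq k$ which lie in $H_n(\M_{1,n})$, the top degree in which homology can occur. Put
\[
\rho_k(n)=\dim E_k(n)/E_{k-1}(n),\qquad h_k(n)=\dim\gr_{2n-2k+2}H^n(\M_{1,n}).
\]
Finally let $\mathbb{L}=R^{n-1}f_\ast\Q$, where $f\colon\M_{1,n}\to\M_{1,1}$ is the forgetful map.

\begin{theorem}\label{polygons}
Let $k\geq1$. In every model which is strict in genus zero, the following hold.
\begin{enumerate}
\item For all $n$,
\[
\rho_k(n)=\dim\gr_{2n-2k+2}\coker\big(H^1_c(\M_{1,1},\mathbb{L})\to H^1(\M_{1,1},\mathbb{L})\big).
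\]
\item If $n>2k\exp(2k(k+1))$ then $\rho_k(n)>0$. In particular $\mu_\gamma\neq0$ for some $k$-gon $\gamma$ of type $(1,n)$. As $n\to\infty$, $\rho_k(n)$ grows faster than $(n-2)!\,(\log n)^A$ for every $A$.
\item If $k\leq3$ then $\rho_k(n)=h_k(n)$ for all $n$. For every $k$, $\rho_k(n)/h_k(n)\to1$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

The next result needs no hypothesis on the model. A \emph{matching} $P$ is a set of disjoint pairs in $\{1,\dots,n\}$. For $g\geq1$ it determines a \emph{star} $\sigma_P$ of type $(g,n)$. This graph has a central vertex of genus $g$ carrying the unmatched legs, joined to one trivalent genus zero vertex for each pair. Thus $\delta_{2,2}$ is a star.

\begin{theorem}\label{stars}
In every model and for every $g\geq1$, there is a star $\sigma$ of genus $g$ with $\mu_\sigma(\pt)\neq0$ whose number of edges $k$ satisfies
\[
\max(1,g/3)<k\leq 3g+3.
\]
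Hence no model has operations of bounded order.
\end{theorem}

For a suitable model we can give every operation on point classes along a star, in all genera. For $S\subset\{1,\dots,n\}$ let $\gamma|S$ be the graph obtained from $\gamma$ by forgetting the legs outside $S$ and stabilizing. Extend the table above by setting $c_\gamma=0$ when $\gamma$ has fewer than two edges.

\begin{theorem}\label{main}
Let $\mathsf{e},\mathsf{w}\in\Q$ with $\mathsf{e}\neq0$. There is an untruncated model, strict in genus zero, and for each $g\geq 1$ and $n$ there are linearly independent classes
\[
\omega_S\in\gr_{2g+2}H_{2g+1}(\M_{g,n}),\qquad S\subset\{1,\dots,n\},\quad |S|=2g+2,
\]
with the following properties.
\begin{enumerate}
\item For every star $\sigma_P$ of genus $g$,
\[
\mu_{\sigma_P}(\pt)=\begin{cases}12\mathsf{e}\,\omega_S&\text{if $P$ consists of $g+1$ pairs, with union $S$,}\\ 0&\text{if $|P|\neq g+1$.}\end{cases}
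\]
\item For every stable graph $\gamma$ of type $(1,n)$,
\[
\mu_\gamma(\pt)=\begin{cases}\sum_{|S|=4}c_{\gamma|S}\,\omega_S&\text{if $\gamma$ has two edges,}\\ 0&\text{otherwise.}\end{cases}
\]
\item The operations of order $\geq2$ in the $(1,4)$-truncation are those of Theorem \ref{ward}.
\end{enumerate}
\end{theorem}

These results do not determine the whole minimal model. The polygon products are described through their span. The $\infty$-quasi-isomorphism in Theorem \ref{main} comes from homotopy transfer followed by changes of generators, and we do not tabulate it as Ward does in type $(1,4)$.

The two families have different geometric sources. Polygon products detect the cohomology classes of $\M_{1,n}$ which do not extend over necklaces of rational curves. In top degree these come from Eisenstein series. The star operations come from the Pfaffian identity $\Lambda^{2g+2}H^1(C)=0$ for a curve $C$ of genus $g$, which for $g=1$ underlies Getzler's relation.

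Several ingredients are taken from earlier work. Polygons appear in Getzler's computation of genus one Euler characteristics \cite{Ge3}, and their link with Eisenstein cohomology appears in \cite{CF}. Ward used polygon Massey products for a different modular operad, Lie graph homology \cite{W1}. Our use of the Leray and Cohen--Taylor spectral sequences follows \cite{Pe}, and part (2) of Theorem \ref{main} is essentially a translation of the theorems of that paper. The Pfaffian identity on powers of the universal curve is known; see \cite{RW,PTY} for this circle of ideas. Our contribution there is to show that it gives a new generator of the minimal model and accounts for all star operations on point classes.

\tableofcontents

\section{Models, weights and changes of generators.}

We use the conventions of \cite[Section 2]{W2} for graphs and weak modular operads. Moduli spaces are stacks, and (co)homology has rational coefficients. We write $\gr_wH_i$ for the dual of $\gr_wH^i$. By Poincar\'e duality we identify $\op{P}(g,n)$ with $H^\ast(\Mb_{g,n})$, so that contraction of a graph $\gamma$ is the Gysin map $\xi_{\gamma\ast}$ of the gluing morphism.

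\subsection{Models}\label{models}
Given a model, let $\op{F}$ be its weak Feynman transform. This is the free modular operad on $V(g,n)=H^\ast(\M_{g,n})$, so it is spanned by stable graphs with vertices labeled by $V$. The span of the graphs with at least one edge is the space of \emph{decomposables}. The differential is the derivation with
\begin{equation}\label{diff}
dx=\sum_\gamma\frac{1}{|\Aut\gamma|}\,\mu_\gamma^\ast(x),\qquad x\in V.
\end{equation}
A graph with $k$ edges and labels of cohomological degrees $i_v$ has \emph{codegree} $i=2k+\sum i_v$. Its homological degree is $6g-6+2n-i$, so $d$ raises codegree by one.

We recall two facts from \cite{W1,W2,GNPR}. First, $\infty$-morphisms correspond contravariantly to dg morphisms of weak Feynman transforms. A model therefore comes with quasi-isomorphisms
\[
\op{F}\stackrel{\Psi}{\longrightarrow}\FT^2(\op{P})\longrightarrow\op{P},
\]
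whose composite we call $\pi$. Second, $\op{F}$ is minimal, so the dg modular operads $\op{F}$ of any two models are isomorphic.

In codegree zero, $\op{F}(g,n)$ is spanned by one generator $1$. It is a cycle, since decomposables have codegree at least two. We scale it so that $\pi(1)=1$, and $\pt$ denotes the dual class. Write $[\gamma]$ for the graph $\gamma$ with all labels equal to $1$. This is a cycle, and $\pi[\gamma]/|\Aut\gamma|$ is the class of the corresponding closed stratum. By \eqref{diff}, the coefficient of $[\gamma]$ in $dx$ is $\langle\mu_\gamma(\pt),x\rangle/|\Aut\gamma|$.

Let $u$ be an equivariant map of degree zero from $V$ to the decomposables. Then $x\mapsto x+u(x)$ extends to an automorphism of the graded modular operad $\op{F}$, because the number of edges is bounded in each type. Expressing $d$ in the new generators gives another model, $\infty$-isomorphic to the first. We call this a \emph{change of generators}.

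\subsection{Weights}
Let $\op{B}$ be the linear dual of $\FT(\op{P})$. It is spanned by $\op{P}$-labeled graphs with odd edges, and its differential contracts edges. The complex $\op{B}(g,n)$ is the first page of Deligne's weight spectral sequence for $\M_{g,n}\subset\Mb_{g,n}$, so its homology is $\gr H^\ast(\M_{g,n})$ \cite{De,GK}. Here $H^w(\Mb_{g,n})$ has weight $w$, and a graph with $k$ edges and labels of weights $w_v$ has weight $2k+\sum w_v$.

Homotopy transfer along an equivariant contraction which preserves weights gives a model with the following properties: $V=\gr H^\ast(\M)$, the maps $d$ and $\Psi$ preserve weights, and the linear part $V\to\op{B}$ of $\Psi$ chooses representing cycles. We call such a model \emph{graded}. Changes of generators which preserve weights take graded models to graded models.

In a graded model, an element of codegree $i$ and weight $w$ has \emph{defect} $2i-w$. We write $\op{F}_r$ and $V_r$ for the parts where $w-i=r$. The number $r$ is non-negative and additive over vertices, so $\op{F}_0$ is freely generated by $V_0$.

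\begin{lemma}\label{graded}
In a graded model:
\begin{enumerate}
\item The defect of the output of an operation of order $k$ exceeds the total defect of its inputs by $2k-2$. In particular the model is strict in genus zero.
\item The sequence $\op{F}_1\stackrel{d}{\to}\op{F}_0\stackrel{\pi}{\to}\op{P}\to0$ is exact, and $\pi$ vanishes on $\op{F}_r$ for $r>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
An operation of order $k$ raises degree by $2k-1$ and weight by $2k$. All genus zero classes have defect zero, since $H^i(\M_{0,n})$ is pure of weight $2i$ \cite{Ge1}. This proves (1). For (2), $d$ lowers $r$ by one, the quasi-isomorphism $\pi$ preserves $r$, and $\op{P}$ is concentrated in $r=0$.
\end{proof}

We will also use the following case of a theorem of Deligne \cite[II, 3.2.17 and III, 8.2.8]{De}.

\begin{lemma}\label{deligne}
Let $\op{U}\subset\Mb_{g,n}$ be the complement of the divisors indexed by a set of one-edge graphs $\gamma$. Then $H^i(\Mb_{g,n})\to H^i(\op{U})$ has image $W_iH^i(\op{U})$, and its kernel is the sum of the images of the maps $\xi_{\gamma\ast}$ in degree $i$.
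\end{lemma}

\section{Analysis of polygons}

In this section we prove Theorem \ref{polygons}. Fix $n\geq 1$, and put $N=n-1$ and $B=\M_{1,1}$. Let $\M^\nrt_{1,n}\subset\Mb_{1,n}$ be the open locus of curves with no rational tails, that is, with no separating node.

\subsection{The polygon complex}
The graphs with a separating edge span a subcomplex of $\op{F}(1,n)$. Let $\op{F}^\nrt$ be the quotient. A graph of type $(1,n)$ with no separating edge is either the corolla or a polygon. So the dual complex is
\[
\op{C}=V(1,n)^\ast\oplus D_1\oplus\dots\oplus D_n,
\]
where $D_k$ is spanned by $k$-gons labeled by genus zero homology classes. It is filtered by the subcomplexes $\op{C}_{\leq k}=V(1,n)^\ast\oplus D_1\oplus\dots\oplus D_k$.

Suppose the model is strict in genus zero. A proper connected subgraph of a polygon has genus zero. Hence the differential of $z\in D_k$ is $\mu(z)+b(z)$, where $\mu(z)\in V(1,n)^\ast$ contracts the whole polygon and $b(z)\in D_{k-1}$ is the sum of the one-edge contractions. Here $b=0$ on $D_1$. Let $Z_k\subset D_k$ be the kernel of $b$. The polygon Massey products of order $k$ are the elements of $\mu(Z_k)$, and
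\begin{equation}\label{span}
\mu(Z_1)+\dots+\mu(Z_k)=\ker\big(V(1,n)^\ast\to H(\op{C}_{\leq k})\big).
\end{equation}

\begin{lemma}\label{invariance}
The numbers $\rho_k(n)$ are the same for all models which are strict in genus zero.
\end{lemma}
\begin{proof}
A morphism between free modular operads acts by inserting graphs at vertices. It therefore preserves the span of the graphs with a separating edge, and the span of the graphs with more than $k$ edges. An isomorphism $\op{F}\cong\op{F}'$ thus induces an isomorphism of filtered complexes $\op{C}'\cong\op{C}$. Now apply \eqref{span}.
\end{proof}

For the rest of this section we may therefore work with a graded model.

\begin{lemma}\label{comparison}
The space $\mu(Z_k)$ is dual to the defect $2k-2$ part of
\[
\gr\coker\big(H^\ast(\M^\nrt_{1,n})\to H^\ast(\M_{1,n})\big).
\]
\end{lemma}
\begin{proof}
The modular operad $\op{G}=\FT^2(\op{P})$ is free on $\op{B}$. Define $\op{G}^\nrt$ as we defined $\op{F}^\nrt$. Let $\op{B}^{\mathrm{tree}}\subset\op{B}(1,n)$ be the subcomplex spanned by trees. Consider the commutative diagram
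\[
\begin{CD}
\op{F}^\nrt @>{\Psi}>> \op{G}^\nrt @<<< \op{B}^{\mathrm{tree}}\\
@VVV @VVV @VVV\\
V(1,n) @>{\sim}>> \op{B}(1,n) @= \op{B}(1,n).
\end{CD}
\]
The first two vertical maps project to the corolla, and the upper right map regards a tree as the label of a corolla. The latter is a chain map because every edge of a tree is separating.

The upper left map is a quasi-isomorphism. Indeed, filter by the number of edges. On the associated graded, $\Psi$ applies the quasi-isomorphism $V\to\op{B}$ at each vertex.

The upper right map is also a quasi-isomorphism. View $\op{G}$ as spanned by $\op{P}$-labeled graphs whose edges are colored inner (inside a $\op{B}$-label) or outer. The differential contracts an inner edge or recolors it as outer. Then $\op{G}^\nrt$ is spanned by the colored graphs in which every separating edge is inner. Filter by the total number of edges, so that only recoloring remains. For a fixed underlying graph, each non-separating edge contributes an acyclic two-term tensor factor, and taking coinvariants by automorphisms is exact. Only trees survive, with all edges inner, as claimed.

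Trees index the strata of the normal crossings divisor $\Mb_{1,n}\setminus\M^\nrt_{1,n}$. So $\op{B}^{\mathrm{tree}}$ is the first page of the weight spectral sequence of $\M^\nrt_{1,n}$, and its inclusion in $\op{B}(1,n)$ induces $\gr$ of the restriction map. The diagram identifies this map with $H(\op{F}^\nrt)\to V(1,n)$. By \eqref{span} and exactness of $\gr$, the sum of all the $\mu(Z_k)$ is dual to the displayed space. By Lemma \ref{graded}, the summand $\mu(Z_k)$ lies in defect $2k-2$, which finishes the proof.
\end{proof}

\subsection{The top degree}
Let $Y=\M^\nrt_{1,n}\setminus\M_{1,n}$ be the locus of necklaces of rational curves. It has dimension $n-1$.

\begin{lemma}\label{affine}
The coarse space of $Y$ is affine. In particular $H^n(Y)=0$.
\end{lemma}
\begin{proof}
Label the markings of $\Mb_{0,n+2}$ by $0,\infty,1,\dots,n$. Let $\widetilde{Y}$ be the preimage of $Y$ under the map gluing $0$ to $\infty$. It is the locus of chains of rational curves with $0$ and $\infty$ at opposite ends. Consider the proper map
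\[
\Mb_{0,n+2}\to\prod_{i<j}\Mb_{0,\{0,\infty,i,j\}}=\prod_{i<j}\mathbb{P}^1
\]
with coordinates the ratios $z_i/z_j$. We have $z_i/z_j=1$ exactly when some node separates $\{i,j\}$ from $\{0,\infty\}$. So $\widetilde{Y}$ is the preimage of the affine variety $\prod(\mathbb{P}^1\setminus\{1\})$.

The map is injective on $\widetilde{Y}$. The ratios equal to $0$ or $\infty$ determine the ordered partition of the markings into components, and the other ratios determine each component. Thus $\widetilde{Y}$ is finite over an affine variety, hence affine. Since $\widetilde{Y}\to Y$ is finite and surjective, the coarse space of $Y$ is affine by Chevalley's theorem. An affine variety has no cohomology above its dimension.
\end{proof}

The fiber of $f\colon\M_{1,n}\to B$ is the configuration space of $N$ points on a once-punctured elliptic curve, which has no cohomology above degree $N$. The base has rational cohomological dimension one. Hence the Leray spectral sequence gives
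\begin{equation}\label{leray}
H^n(\M_{1,n})=H^1(B,\mathbb{L}).
\end{equation}
Here $\mathbb{L}$ is an admissible variation of mixed Hodge structure. The isomorphism \eqref{leray}, the map $H^1_c(B,\mathbb{L})\to H^1(B,\mathbb{L})$, and the long exact sequences associated to the weight filtration of $\mathbb{L}$ all respect mixed Hodge structures \cite{Sa}; compare \cite[Section 2]{Pe}.

\begin{lemma}\label{top}
Under \eqref{leray}, the image of $H^n(\M^\nrt_{1,n})$ equals the image of $H^1_c(B,\mathbb{L})$.
\end{lemma}
\begin{proof}
Let $\mathbb{D}$ be a disc about the cusp of $\Mb_{1,1}$, and let $X$ and $X^\ast$ be the preimages in $\M^\nrt_{1,n}$ of $\mathbb{D}$ and of the punctured disc $\mathbb{D}^\ast$. We first show that $\varinjlim H^n(X)=0$ as $\mathbb{D}$ shrinks.

Let $\overline{Y}\subset\Mb_{1,n}$ be the fiber over the cusp, and let $j\colon\M^\nrt_{1,n}\to\Mb_{1,n}$ and $j'\colon Y\to\overline{Y}$ be the inclusions. By proper base change the limit is $H^n(\overline{Y},(Rj_\ast\Q)|_{\overline{Y}})$. Since the boundary has normal crossings, each point of $\overline{Y}$ has a basis of polydisc charts $A\times A'$ in which $\overline{Y}=A_0\times A'$ and $\M^\nrt_{1,n}=A\times A''$. Here $A_0\subset A$ is a union of coordinate hyperplanes and $A''\subset A'$ is the complement of such a union. The inclusion $A_0\times A''\subset A\times A''$ is a homotopy equivalence. Hence $(Rj_\ast\Q)|_{\overline{Y}}=Rj'_\ast\Q$, and the limit is $H^n(Y)$, which vanishes by Lemma \ref{affine}.

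As in \eqref{leray} we have $H^n(X^\ast)=H^1(\mathbb{D}^\ast,\mathbb{L})$, independently of $\mathbb{D}$. In the limit, the Mayer--Vietoris sequence of $\M^\nrt_{1,n}=\M_{1,n}\cup X$ therefore gives an exact sequence
\[
H^n(\M^\nrt_{1,n})\to H^1(B,\mathbb{L})\to H^1(\mathbb{D}^\ast,\mathbb{L}).
\]
The kernel of the second map is the image of $H^1(B,\mathbb{D}^\ast;\mathbb{L})=H^1_c(B,\mathbb{L})$.
\end{proof}

In degree $n$, defect $2k-2$ means weight $2n-2k+2$. So Lemmas \ref{invariance}, \ref{comparison} and \ref{top} prove part (1) of Theorem \ref{polygons}.

\subsection{Counting Eisenstein classes}
Let $\mathbb{V}$ be the standard variation of weight one on $B$, and put $\mathbb{V}_j=\mathrm{Sym}^j\mathbb{V}$. For $j,b\geq0$ and $r=j+2b$, the multiplicity of $\mathbb{V}_j(-b)$ in $\mathbb{V}^{\otimes r}$ is the number of standard tableaux of shape $(j+b,b)$, namely
\[
t_{j,b}=\frac{(j+1)\,r!}{b!\,(j+b+1)!}.
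\]
Let $\stir{N}{r}$ be the number of permutations of $N$ letters with $r$ cycles.

\begin{lemma}\label{mult}
The variation $\gr\mathbb{L}$ is a direct sum of copies of the $\mathbb{V}_j(j+b-N)$ with $j,b\geq0$. If $r=j+2b\geq1$, the multiplicity $a_{j,b}$ of this summand satisfies
\[
t_{j,b}\left(\stir{N}{r}-\frac{b(j+b+1)}{r}\stir{N}{r-1}\right)\leq a_{j,b}\leq t_{j,b}\stir{N}{r}.
\]
\end{lemma}
\begin{proof}
Let $U$ be a once-punctured elliptic curve. We use the Cohen--Taylor spectral sequence of its configuration space, applied fiberwise over $B$; see \cite{To} and \cite[Section 3.1]{Pe}. The term $E_2^{p,N-r}$ consists of $\stir{N}{r}$ copies of $H^p(U^r)(r-N)$. The sequence degenerates at $E_3$, because $H^\ast(U)=\Q\oplus\mathbb{V}$ is pure. As $H^p(U^r)=0$ for $p>r$, we find that $\gr_{2N-r}\mathbb{L}$ is the cokernel of
\[
d_2\colon E_2^{r-2,N-r+1}\to E_2^{r,N-r}.
\]
The target consists of $\stir{N}{r}$ copies of $\mathbb{V}^{\otimes r}(r-N)$. The source consists of $(r-1)\stir{N}{r-1}$ copies of $\mathbb{V}^{\otimes(r-2)}(r-1-N)$. If $b=0$ then $\mathbb{V}_j$ does not occur in the source. If $b\geq1$ then $(r-1)t_{j,b-1}=t_{j,b}\,b(j+b+1)/r$. The bounds follow.
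\end{proof}

We set $a_{j,b}=0$ for $b<0$. In the next lemma and the proof after it, $j$ runs over even integers.

\begin{lemma}\label{bounds}
For all $k,n\geq1$,
\[
h_k(n)\geq\sum_{j\geq2}a_{j,k-1}-a_{0,k-2}\qquad\text{and}\qquad 0\leq h_k(n)-\rho_k(n)\leq\sum_{j\geq2}a_{j,k-2-j}.
\]
\end{lemma}
\begin{proof}
We use the Eichler--Shimura isomorphism, in the form recalled in \cite[Section 2]{Pe}, and its Poincar\'e dual. Odd symmetric powers of $\mathbb{V}$ have no cohomology. For $\mathbb{V}_0$ we have $H^0=\Q$ and $H^1=H^1_c=0$. For even $j\geq2$ we have $H^0(B,\mathbb{V}_j)=0$, and the even weight parts of $H^1(B,\mathbb{V}_j)$ and $H^1_c(B,\mathbb{V}_j)$ are lines, of weights $2j+2$ and $0$ respectively.

So in even weights, the summand $\mathbb{V}_j(j+b-N)$ has the following cohomology in degrees $0$ and $1$. For $j=0$ it has a line in $H^0$ of weight $2n-2(b+1)$. For $j\geq2$ it has a line in $H^1$ of weight $2n-2b$, and a line in $H^1_c$ of weight $2n-2(j+b+1)$.

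Now fix the weight $2n-2(k-1)$. The number $\dim H^1-\dim H^0$ in this weight is additive along the weight filtration of $\mathbb{L}$, which gives the first inequality. The number $\dim H^1_c$ is subadditive, which together with part (1) of Theorem \ref{polygons} gives the second.
\end{proof}

\begin{proof}[Proof of parts (2) and (3) of Theorem \ref{polygons}]
If $k\leq3$, the last sum in Lemma \ref{bounds} vanishes, so $\rho_k(n)=h_k(n)$. For any $k$ the lemma gives
\begin{equation}\label{lower}
\rho_k(n)\geq\sum_{j\geq2}a_{j,k-1}-\varepsilon,\qquad h_k(n)-\rho_k(n)\leq\varepsilon,\qquad\text{where }\ \varepsilon=\sum_{j\geq0}a_{j,k-2-j}.
\end{equation}

For fixed $r\geq1$ one has $\stir{N}{r}\sim(N-1)!\,(\log N)^{r-1}/(r-1)!$. By Lemma \ref{mult}, $\varepsilon=O((N-1)!\,(\log N)^{2k})$, while
\[
a_{j,k-1}\sim t_{j,k-1}\stir{N}{j+2k-2}
\]
for each fixed $j\geq2$. Taking $j$ large in \eqref{lower} proves the growth statement, and then also $\rho_k(n)/h_k(n)\to1$.

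It remains to check the explicit range. We have $\stir{N}{r}=(N-1)!\,e_{r-1}$, where $e_r$ is the $r$th elementary symmetric function of $1,\frac12,\dots,\frac1{N-1}$. For $1\leq r<N$,
\[
r\,e_r\geq e_{r-1}\sum_{i=r}^{N-1}\frac1i\geq e_{r-1}\log\frac Nr.
\]
Suppose $n>2k\exp(2k(k+1))$. Then $N\geq(2k-1)\exp(2k(k+1))$, so
\[
\stir{N}{r+1}\geq(k+1)\stir{N}{r}\qquad\text{for } 0\leq r\leq2k-1.
\]
Put $T=t_{2,k-1}\stir{N}{2k}$. For $(j,b)=(2,k-1)$, the fraction in Lemma \ref{mult} is $(k-1)(k+2)/2k<(k+1)/2$. Hence $a_{2,k-1}\geq T/2$.

The shape $(k-2,k-2-j)$ is contained in $(k+1,k-1)$, so $t_{j,k-2-j}\leq t_{2,k-1}$. Hence $a_{j,k-2-j}\leq2^{-4-j}T$, and $\varepsilon\leq T/8$. By \eqref{lower}, $\rho_k(n)\geq3T/8>0$.
\end{proof}

\begin{remark}
For $k=1$ and $n\geq3$ the computation gives $\rho_1(n)=h_1(n)=\sum_{j\text{ even}}\stir{N}{j}=(n-1)!/2$. This agrees with the top weight cohomology of $\M_{1,n}$ found in \cite[Theorem 1.2]{CGP}. We have not tried to optimize the range in part (2).
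\end{remark}

\section{Analysis of stars}

In this section the model is arbitrary and $g\geq1$ is fixed.

\subsection{Star coefficients}
Let $\mathsf{S}(n)$ be the $S_n$-module with basis the matchings in $\{1,\dots,n\}$, where a matching with $k$ pairs has weight $2k$. The empty matching corresponds to the corolla. Define
\[
\st\colon\op{F}(g,n)\to\mathsf{S}(n),\qquad \st(y)=\sum_P(\text{coefficient of }[\sigma_P]\text{ in }y)\,P.
\]

Given $i\neq j$, use the labels $\{\ast\}\cup\{1,\dots,n\}\setminus\{i,j\}$ in arity $n-1$. For $\op{A}=\op{F}$ or $\op{P}$, let $\circ_{ij}\colon\op{A}(g,n-1)\to\op{A}(g,n)$ glue the element $1\in\op{A}(0,3)$, with legs $i$ and $j$, to the leg $\ast$. Let $\iota_{ij}\colon\mathsf{S}(n-1)\to\mathsf{S}(n)$ send $P$ to $P\cup\{\{i,j\}\}$ if $\ast$ is unmatched, and to zero otherwise.

\begin{definition}
Consider an equivariant family of linear maps $\alpha$ from the spaces $\op{A}(g,n)$ to spaces equipped with maps $\iota_{ij}$. We call $\alpha$ \emph{compatible} if $\alpha(\circ_{ij}y)=\iota_{ij}\alpha(y)$ for all $y$, and if $\alpha$ vanishes on compositions along every one-edge graph which is not a star.
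\end{definition}

Every edge of a star cuts off a trivalent genus zero vertex, so $\st$ is compatible. Since $d$ is a derivation, $\st\circ\, d$ is compatible too. By induction on $n$, a compatible family is determined on $\op{F}(g,n)$ by its values on the generators $V(g,m)$ with $m\leq n$.

\subsection{Star operations cannot be avoided}

\begin{proof}[Proof of Theorem \ref{stars}]
Put $n=6g+6$, and suppose that $\mu_\sigma(\pt)=0$ for all stars $\sigma$ of genus $g$ with at most $n$ legs. Then $\st\circ\, d$ vanishes on $V(g,m)$, and hence on $\op{F}(g,m)$, for $m\leq n$. So $\st$ induces equivariant maps
\[
\overline{\st}\colon H^\ast(\Mb_{g,m})\to\mathsf{S}(m).
\]
They are surjective, since $\overline{\st}(\pi[\sigma_P])=P$. They vanish on the image of $\xi_{\gamma\ast}$ for each one-edge graph $\gamma$ which is not a star, since such classes are represented by compositions of cycles along $\gamma$.

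If $g=1$, apply $\overline{\st}$ to Getzler's relation, recalled in \eqref{getzler} below. The result is $12$ times the sum of the three perfect matchings on four points. This is not zero, a contradiction.

Let $g\geq2$, and let $\op{U}\subset\Mb_{g,n}$ be the open locus of curves whose dual graph is a star or the corolla. By Lemma \ref{deligne}, $\overline{\st}$ factors through $\bigoplus_iW_iH^i(\op{U})$. Let $\op{C}_g^n$ be the $n$th fiber power of the universal curve over $\M_g$. Contracting rational tails identifies $\op{U}$ with the open subset of $\op{C}_g^n$ where no three points coincide. As $\op{C}_g^n$ is smooth, $W_iH^i(\op{C}_g^n)\to W_iH^i(\op{U})$ is onto. So each irreducible $S_n$-module in $\mathsf{S}(n)$ occurs in $H^\ast(\op{C}_g^n)$. By the Leray spectral sequence over $\M_g$, it then occurs in $H^\ast(C)^{\otimes n}$, for $C$ a curve of genus $g$.

The space $H^\ast(C)$ has even dimension $2$ and odd dimension $2g$. By the hook theorem \cite{BR}, its tensor powers contain only irreducibles indexed by partitions $\lambda$ with $\lambda_3\leq2g$. On the other hand, the span of the perfect matchings contains every irreducible whose partition has only even parts \cite[I.8, Example 6]{Mac}. The partition $(2g+2,2g+2,2g+2)$ gives a contradiction.

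Thus $\mu_\sigma(\pt)\neq0$ for a star with at most $6g+6$ legs, and so with $k\leq3g+3$ edges. This class has odd degree $2k-1$. We have $H_1(\M_{g,m})=0$ for $g\geq1$, so $k>1$. In degrees at most $(2g-2)/3$, and for every $m$, the cohomology of $\M_{g,m}$ is generated by $\kappa$ and $\psi$ classes and so is even \cite{MW,Lo,Wa}. Hence $2k-1>(2g-2)/3$, which gives $k>g/3$.
\end{proof}

\section{Construction of the model}

We now prove Theorem \ref{main}. We start from a graded model and change first the generators $V_0$ and then the generators $V_1$, always preserving weights.

\subsection{Restriction to a fixed curve}
For each $g\geq1$ fix a smooth projective curve $C$ of genus $g$. Let $U$ be the complement of a point in $C$, so that $H^\ast(U)=\Q\oplus H^1(C)$. Let $\mathsf{T}(n)$ be the coinvariants of $H^\ast(U^n)$ under the symplectic group of $H^1(C)$.

The Gysin map of the diagonal $U\to U^2$ kills $H^1(U)$ and sends $1$ to an invariant class, which spans the invariants of $H^1(C)^{\otimes2}$. It therefore induces maps $\iota_{ij}\colon\mathsf{T}(n-1)\to\mathsf{T}(n)$. Let
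\[
\theta\colon\mathsf{S}(n)\to\mathsf{T}(n)
\]
send a matching to the product of the diagonal classes of its pairs. It commutes with the maps $\iota_{ij}$. For $|S|=2g+2$, let $\Pf_S\in\mathsf{S}(n)$ be the sum of all perfect matchings of $S$.

\begin{lemma}\label{invariants}
The map $\theta$ is onto. Its kernel $\mathsf{J}(n)$ is spanned by the elements $\Pf_S\cdot Q$, where $Q$ is a matching in the complement of $S$ and the product is union of matchings. In particular $\theta$ is bijective in weights less than $2g+2$, and the $\Pf_S$ form a basis of $\mathsf{J}(n)$ in weight $2g+2$.
\end{lemma}
\begin{proof}
The fundamental theorems of invariant theory for $Sp_{2g}$ state that the invariants of a collection of vectors are generated by their pairings, and that the relations are generated by the Pfaffians of size $2g+2$ \cite[Section 6]{DP}. Take multilinear parts. The signs in the Pfaffian are absorbed by Koszul signs, because $H^1(C)$ is odd.
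\end{proof}

Let $C[n]$ be the Fulton--MacPherson compactification \cite{FM}. It maps to $\Mb_{g,n}$, and birationally to $C^n$. Define $\phi$ by pulling back, pushing forward, restricting and projecting:
\[
\phi\colon H^\ast(\Mb_{g,n})\to H^\ast(C[n])\to H^\ast(C^n)\to H^\ast(U^n)\to\mathsf{T}(n).
\]

\begin{lemma}\label{phi}
The family $\phi$ is compatible.
\end{lemma}
\begin{proof}
The image of $C[n]$ meets only those boundary divisors $\delta_I$ where the markings in a set $I$ lie on a rational tail. The map is transverse to $\delta_I$, and the preimage of $\delta_I$ is $C[n-|I|+1]\times\Mb_{0,|I|+1}$. This preimage maps onto the diagonal of $C^n$ indexed by $I$. So on classes pushed forward from $\delta_I$, the map $\phi$ factors through the Gysin map $H^\ast(U)\to H^{\ast+2|I|-2}(U^I)$. This vanishes for $|I|\geq3$, since $U^I$ has no cohomology above degree $|I|$. For $I=\{i,j\}$ we obtain $\phi(\circ_{ij}y)=\iota_{ij}\phi(y)$.
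\end{proof}

\begin{lemma}\label{adapted}
There is a graded model in which $\phi\circ\pi=\theta\circ\st$ for all $g\geq1$. In this model $\st\circ\,d$ takes values in $\mathsf{J}$, and it vanishes on decomposables of weight $2g+2$.
\end{lemma}
\begin{proof}
Choose an equivariant section $s$ of $\theta$ which preserves weights, and regard $\mathsf{S}(n)$ as a subspace of $\op{F}(g,n)$ by $P\mapsto[\sigma_P]$. Replace each $x\in V_0(g,n)$ of positive weight by $x-s(\phi\pi x)$. The correction is decomposable. By Lemma \ref{phi} we have $\phi\pi[\sigma_P]=\theta(P)$, so $\phi\pi$ kills the new generators.

Now form $\st$ with respect to the new generators. The compatible families $\phi\circ\pi$ and $\theta\circ\st$ agree on $1$ and vanish on all generators of positive weight. So they are equal, and $\theta\circ\st\circ\,d=\phi\pi d=0$.

By compatibility, the value of $\st\circ\,d$ on a decomposable of weight $2g+2$ is a sum of terms $\iota_{ij}\st(dy)$ with $y$ of weight $2g$. These vanish because $\mathsf{J}$ is zero in that weight.
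\end{proof}

We work with this model from now on.

\subsection{Pfaffian relations}

\begin{lemma}\label{relation}
For every $g\geq1$ and every $S\subset\{1,\dots,n\}$ of size $2g+2$, there is an element $R_S\in\op{F}_0(g,n)$ of weight $2g+2$ with $\pi(R_S)=0$ and $\st(R_S)=12\mathsf{e}\Pf_S$.
\end{lemma}
\begin{proof}
\textbf{Case 1: $g=1$.} Put
\begin{equation}\label{RS}
R_S=\sum_\gamma\frac{c_{\gamma|S}}{|\Aut\gamma|}\,[\gamma],
\end{equation}
summed over graphs of type $(1,n)$ with two edges. By \cite[Theorem 1.8 and Lemma 1.1]{Ge2}, the classes of strata in $\Mb_{1,4}$, summed over leg labelings, satisfy
\begin{align}
12\delta_{2,2}-4\delta_{2,3}+6\delta_{3,4}-2\delta_{2,4}+\delta_{0,4}+\delta_{0,3}-2\delta_\beta&=0,\label{getzler}\\
6\delta_{0,4}+3\delta_{0,3}+\delta_{0,2}-3\delta_\alpha-4\delta_\beta&=0.\label{wdvv}
\end{align}
The class $\pi(R_S)$ is the pullback from $\Mb_{1,S}$ of $\mathsf{e}$ times \eqref{getzler} plus $\mathsf{w}$ times \eqref{wdvv}, so it vanishes. The stars occurring in $R_S$ are those of the three perfect matchings of $S$, each with coefficient $12\mathsf{e}$.

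\smallskip
\textbf{Case 2: $g\geq2$.} Say that a class in $H^{2g+2}(\Mb_{g,n})$ \emph{has symbol} $a\in\mathsf{S}(n)$ if it equals $\pi(y)$ for some $y\in\op{F}_0$ of weight $2g+2$ with $\st(y)=a$. Symbols add. It suffices to find a class which has both $0$ and $\Pf_S$ as symbols. By compatibility and Lemmas \ref{graded}, \ref{invariants} and \ref{adapted}, we have two rules.
\begin{enumerate}
\item[(a)] If $\gamma$ has one edge and is not a star, then $\xi_{\gamma\ast}\beta$ has symbol $0$.
\item[(b)] If $\beta\in H^{2g}(\Mb_{g,n-1})$, then $\circ_{ij}\beta$ has symbol $\iota_{ij}\theta^{-1}\phi(\beta)$.
\end{enumerate}

Let $\Delta_{ij}=\sum_{I\ni i,j}\delta_I$. Let $p_i$ be the pullback from $\Mb_{g,\{i\}}$ of
\[
p=\frac{\psi}{2g-2}-\frac{\kappa_1}{2(2g-2)^2},
\]
with $\kappa_1$ pulled back from $\Mb_g$. On $C[n]$ these classes restrict to the pullbacks from $C^n$ of a diagonal and of a point class in the $i$th factor. Put
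\[
\Pi=\sum_P\ \prod_{\{i,j\}\in P}(\Delta_{ij}-p_i-p_j),
\]
where $P$ runs over the perfect matchings of $S$.

\emph{The class $\Pi$ has symbol $0$.} On the preimage of $\M_g$, the class $\Pi$ is pulled back from the class on $\op{C}_g^S$ given by the same formula. The class $p$ has degree one on fibers, and $p^2$ has fiber integral zero. So the correspondences $p_1$, $\Delta_{12}-p_1-p_2$ and $p_2$ are orthogonal projectors, giving a relative K\"unneth decomposition of the universal curve \cite[Section 2.3]{PTY}. The middle projector is symmetric and idempotent. It therefore lies in the summand $H^0(\M_g,\mathbb{H}^{\otimes2})$ of $H^2(\op{C}_g^2)$, where $\mathbb{H}$ is the local system with fiber $H^1(C)$.

Our class thus lies in $H^0(\M_g,\mathbb{H}^{\otimes S})$, and is determined by its restriction to $C^S$. That restriction is invariant under permutations of $S$, so it lies in $\Lambda^{2g+2}H^1(C)=0$. Hence $\Pi$ vanishes on the preimage of $\M_g$. By Lemma \ref{deligne} and rule (a), it has symbol $0$.

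\emph{The class $\Pi$ has symbol $\Pf_S$.} Expand the term of $P$ into monomials
\[
\pm\prod_{\{i,j\}\in Q}\Delta_{ij}\prod_{t\in T}p_t,
\]
where $Q\subset P$ and $T$ contains one element from each pair of $P\setminus Q$. We claim that the monomial with $T=\emptyset$ has symbol $P$, and that the others have symbol $0$.

First suppose that $Q$ contains a pair $\{i,j\}$. Write the monomial as
\[
\Delta_{ij}\,\beta=\sum_{I\ni i,j}\xi_{I\ast}\xi_I^\ast\beta,
\]
where $\xi_I$ is the inclusion of $\delta_I$. The terms with $|I|\geq3$ have symbol $0$ by (a). For $I=\{i,j\}$, the restriction of $\xi_I^\ast\beta$ to $C[n-1]$ is the pullback of the corresponding product of diagonals and point classes on $C^{n-1}$. Point classes vanish on $U$. So $\phi(\xi_I^\ast\beta)$ is $\theta(P\setminus\{\{i,j\}\})$ if $T=\emptyset$, and is zero otherwise. The claim follows from (b).

Now suppose that $Q=\emptyset$, so that $|T|=g+1$. The monomial is pulled back from $\Mb_{g,T}$. Ionel's theorem states that for $g\geq2$ every monomial of degree at least $g$ in $\psi$ and $\kappa$ classes vanishes on the open moduli space \cite[Theorem 0.1]{Io}. By Lemma \ref{deligne}, our class on $\Mb_{g,T}$ is thus a sum of terms $\xi_{\gamma\ast}\beta_\gamma$ with $\gamma$ having one edge. The pullback of such a term to $\Mb_{g,n}$ is a sum over the ways of distributing the other legs among the vertices of $\gamma$. The resulting graph is a star only if $\gamma$ is a star and all the other legs go to its central vertex.

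In that case the term is $\circ_{ij}\beta$, with $\beta$ pulled back from $H^{2g}(\Mb_{g,g})$. The restriction of $\beta$ to $C[n-1]$ is then pulled back from the top cohomology $H^{2g}(C[g])$, which is spanned by a product of $g$ point classes. So $\phi(\beta)=0$, and rules (a) and (b) give symbol $0$. This proves the claim, and summing over $P$ proves the lemma.
\end{proof}

\subsection{Higher operations}

\begin{proof}[Proof of Theorem \ref{main}]
For a graph $\gamma$ with $k$ edges, $\mu_\gamma(\pt)$ is a functional on the weight $2k$ part of $V_1$. Stars have no automorphisms, so
\begin{equation}\label{read}
\st(dx)=\sum_{P\neq\emptyset}\langle\mu_{\sigma_P}(\pt),x\rangle\,P\qquad\text{for }x\in V_1(g,n).
\end{equation}
By Lemmas \ref{graded} and \ref{relation}, there are elements $x_S\in\op{F}_1$ of weight $2g+2$ with $dx_S=R_S$. From now on we change only generators in $V_1$. This leaves unchanged the coefficient of $[\gamma]$ in any element of $\op{F}_0$.

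\emph{Weights less than $2g+2$.} Here $\mathsf{J}=0$. By Lemma \ref{adapted} and \eqref{read}, $\mu_{\sigma_P}(\pt)=0$ for $|P|\leq g$.

\emph{Weight $2g+2$.} Since the $\Pf_S$ are a basis of $\mathsf{J}$ in this weight, we may define classes $\omega_S\in\gr_{2g+2}H_{2g+1}(\M_{g,n})$ by
\[
\st(dx)=12\mathsf{e}\sum_S\langle\omega_S,x\rangle\Pf_S.
\]
Comparing with \eqref{read} gives $\mu_{\sigma_P}(\pt)=12\mathsf{e}\,\omega_S$ when $P$ is a perfect matching of $S$. Let $\bar{x}_S\in V_1$ be the linear part of $x_S$. By Lemma \ref{adapted},
\[
\st(d\bar{x}_S)=\st(dx_S)=12\mathsf{e}\Pf_S.
\]
So $\langle\omega_S,\bar{x}_{S'}\rangle$ is $1$ for $S=S'$ and $0$ otherwise. In particular the $\omega_S$ are linearly independent, and so are the $\bar{x}_S$.

\emph{Weights greater than $2g+2$.} Here $\mathsf{J}$ is spanned by the elements $\Pf_S\cdot Q$ with $Q\neq\emptyset$. Each is obtained from an element $\Pf_S$ of smaller arity by applying $\iota_{ij}$ for the pairs in $Q$. Applying the corresponding maps $\circ_{ij}$ to $x_S/(12\mathsf{e})$ gives a decomposable $y\in\op{F}_1$ with $\st(dy)=\Pf_S\cdot Q$. So in these weights $\st\circ\,d$ maps the decomposables of $\op{F}_1$ onto $\mathsf{J}$. Choose an equivariant section $s'$ which preserves weights, and replace each generator $x\in V_1$ of such a weight by $x-s'(\st(dx))$. The new generators are killed by $\st\circ\,d$. By \eqref{read}, $\mu_{\sigma_P}(\pt)=0$ for $|P|>g+1$. This proves (1).

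Now let $g=1$. By \cite[Theorems 1.3 and 1.4]{Pe}, the space $\gr_{2k}H^{2k-1}(\M_{1,n})$ vanishes for $k\neq2$. For $k=2$ it is spanned by the $\binom n4$ pullbacks of the line $\gr_4H^3(\M_{1,4})$. Hence $\mu_\gamma(\pt)=0$ unless $\gamma$ has two edges, and the $\bar{x}_S$ form a basis of $V_1(1,n)$ in weight $4$, dual to the $\omega_S$. The elements \eqref{RS} are permuted by $S_n$, so by averaging we may assume the same of the $x_S$. Make the change of generators $\bar{x}_S\mapsto x_S$. It does not affect (1). Comparing $dx_S=R_S$ with \eqref{diff} now gives (2).

The resulting model is graded, so it is strict in genus zero. Finally, in types up to $(1,4)$ the only homology of non-zero defect is the line $\gr_4H_3(\M_{1,4})$, which has defect two \cite[Section 3]{W2}. By Lemma \ref{graded}, a non-zero operation of order $\geq2$ in this range has order two and lands in this line. Its inputs then have degree zero. So it is one of the operations in (2), which proves (3).
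\end{proof}

\begin{thebibliography}{GNPR}

\bibitem[AP]{AP} J. Alm and D. Petersen, \emph{Brown's dihedral moduli space and freedom of the gravity operad}, arXiv:1509.09274.

\bibitem[BR]{BR} A. Berele and A. Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. 64 (1987).

\bibitem[CGP]{CGP} M. Chan, S. Galatius and S. Payne, \emph{Topology of moduli spaces of tropical curves with marked points}, in Facets of Algebraic Geometry I, Cambridge Univ. Press, 2022.

\bibitem[CF]{CF} C. Consani and C. Faber, \emph{On the cusp form motives in genus 1 and level 1}, arXiv:math/0504418.

\bibitem[DP]{DP} C. De Concini and C. Procesi, \emph{A characteristic free approach to invariant theory}, Adv. Math. 21 (1976).

\bibitem[De]{De} P. Deligne, \emph{Th\'eorie de Hodge II, III}, Publ. Math. IH\'ES 40 (1971) and 44 (1974).

\bibitem[FM]{FM} W. Fulton and R. MacPherson, \emph{A compactification of configuration spaces}, Ann. of Math. 139 (1994).

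\bibitem[Ge1]{Ge1} E. Getzler, \emph{Operads and moduli spaces of genus $0$ Riemann surfaces}, arXiv:alg-geom/9411004.

\bibitem[Ge2]{Ge2} E. Getzler, \emph{Intersection theory on $\Mb_{1,4}$ and elliptic Gromov--Witten invariants}, J. Amer. Math. Soc. 10 (1997).

\bibitem[Ge3]{Ge3} E. Getzler, \emph{The semi-classical approximation for modular operads}, Comm. Math. Phys. 194 (1998).

\bibitem[GK]{GK} E. Getzler and M. Kapranov, \emph{Modular operads}, Compositio Math. 110 (1998).

\bibitem[GNPR]{GNPR} F. Guill\'en Santos, V. Navarro, P. Pascual and A. Roig, \emph{Moduli spaces and formal operads}, Duke Math. J. 129 (2005).

\bibitem[Io]{Io} E.-N. Ionel, \emph{Topological recursive relations in $H^{2g}(\M_{g,n})$}, Invent. Math. 148 (2002).

\bibitem[Lo]{Lo} E. Looijenga, \emph{Stable cohomology of the mapping class group with symplectic coefficients and of the universal Abel--Jacobi map}, J. Algebraic Geom. 5 (1996).

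\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford Univ. Press, 1995.

\bibitem[MW]{MW} I. Madsen and M. Weiss, \emph{The stable moduli space of Riemann surfaces: Mumford's conjecture}, Ann. of Math. 165 (2007).

\bibitem[Pe]{Pe} D. Petersen, \emph{The structure of the tautological ring in genus one}, Duke Math. J. 163 (2014); numbering as in arXiv:1205.1586.

\bibitem[PTY]{PTY} D. Petersen, M. Tavakol and Q. Yin, \emph{Tautological classes with twisted coefficients}, arXiv:1705.08875.

\bibitem[RW]{RW} O. Randal-Williams, \emph{Relations among tautological classes revisited}, Adv. Math. 231 (2012).

\bibitem[Sa]{Sa} M. Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990).

\bibitem[To]{To} B. Totaro, \emph{Configuration spaces of algebraic varieties}, Topology 35 (1996).

\bibitem[Wa]{Wa} N. Wahl, \emph{Homological stability for mapping class groups of surfaces}, in Handbook of Moduli III, Int. Press, 2013.

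\bibitem[W1]{W1} B. C. Ward, \emph{Massey products for graph homology}, arXiv:1903.12055.

\bibitem[W2]{W2} B. C. Ward, \emph{Toward a minimal model for $H_\ast(\overline{\op{M}})$}, arXiv:2011.01171.

\end{thebibliography}
\end{document}
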